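\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,bbm,fullpage,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbbm 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{{p^*}}
\newcommand{\EE}{\mathcal E}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\title[Moment bound for pinned directed polymers]{A short proof of the moment bound for pinned directed polymers beyond the $L^2$-phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study directed polymers in dimension $d\geq3$ whose partition function is bounded in $L^p$ for some $p>1+\frac2d$. Junk proved that the point-to-point partition functions are then $L^p$-bounded in a cone of linear width, and that their averages over the endpoints concentrate at a polynomial rate. We derive both statements from a single martingale estimate. The proof involves no replicas and no earlier result about polymers. It also allows $p\geq 2$, improves the rate of concentration, and gives the local limit theorem for all endpoints at distance $o(n)$.
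\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}\label{sec:intro}

A directed polymer is a random walk whose paths are reweighted by a random space-time environment. In dimension $d\geq 3$ and at high temperature, the normalized partition function $W_n$ has a positive limit and the polymer is diffusive \cite{B89,CY06}. This is the \emph{weak disorder} phase, see \cite{C17} for a survey. The local limit theorem refines diffusivity. It says that the partition function with both endpoints fixed is close to a product of two free partition functions, one for each endpoint. Sinai \cite{S95} and Vargas \cite{V06} proved it when $(W_n)_{n\in\N}$ is bounded in $L^2$.

\smallskip Junk \cite{J23} went beyond the $L^2$-phase by assuming only a moment of order $p>1+2/d$. His main result, \cite[Theorem~1.1]{J23}, has two parts: an $L^p$-bound for the pinned partition function with endpoints at distance up to $\alpha n$, and a concentration estimate for averages over the endpoints. The proof rests on a detailed analysis of the collisions between two replicas.

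\smallskip Recently, Junk and Lacoin \cite{JL26} found a shorter, recursive approach that works in the whole weak disorder phase. It combines a replica decomposition with the invariance principle for the polymer measure. It gives the first part of Junk's theorem for endpoints at distance $O(n^{1/2})$, but neither the linear range nor the second part.

\smallskip The purpose of this paper is to prove both parts by a short and direct argument, contained in Sections~\ref{sec:aux}--\ref{sec:main}. Its inputs are Burkholder's inequality, the martingale convergence theorem and the local limit theorem for random walks. The concentration exponent printed in \cite{J23} needs a correction when $W_n$ has moments of high order. We prove the printed statement in every case where it is true, and a stronger form of the corrected statement in all cases, see Section~\ref{sec:exp}.

\subsection{Definition of the model}\label{sec:def}

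Let $\N=\{1,2,\dots\}$ and $\beta\geq0$. Under $\P$, let $(\omega_{t,x})_{t\in\N,x\in\Z^d}$ be i.i.d.\ real random variables with all exponential moments finite. We write $\|\cdot\|_p$ for the norm of $L^p(\P)$ and $|\cdot|$ for the maximum norm on $\R^d$, and we set
\[
\zeta_{t,x}\coloneqq \frac{e^{\beta\omega_{t,x}}}{\E[e^{\beta\omega_{t,x}}]},\qquad \eta_{t,x}\coloneqq\zeta_{t,x}-1.
\]
Generic copies of these variables are denoted by $\zeta$ and $\eta$. We assume that $\eta$ is not almost surely zero, since otherwise all partition functions below equal one. With $(X,P)$ the simple random walk on $\Z^d$ started at the origin, the partition function and its critical exponent are
\[
W_n\coloneqq E\Big[\prod_{t=1}^n\zeta_{t,X_t}\Big],\qquad \p\coloneqq\sup\Big\{p\geq1\colon \sup_n\|W_n\|_p<\infty\Big\}.
\]
The sequence $(W_n)_{n\in\N}$ is a martingale.

\smallskip For $m<n$, the notation $(m,x)\leftrightarrow(n,y)$ means that $P(X_{n-m}=y-x)>0$. In this case $P^{x,y}_{m,n}$ is the law of the bridge from $(m,x)$ to $(n,y)$. The pinned and the backward partition functions are
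\[
W^{x,y}_{m,n}\coloneqq E^{x,y}_{m,n}\Big[\prod_{m<t<n}\zeta_{t,X_t}\Big],\qquad
W^{\star,y}_{m,n}\coloneqq E\Big[\prod_{t=1}^{n-m}\zeta_{n-t,y-X_t}\Big].
\]

\subsection{Statement of the moment bound}\label{sec:local}

For a finitely supported function $\nu\colon\Z^d\times\Z^d\to[0,\infty)$, we denote the total mass and the largest atom of the two marginals by
\[
|\nu|\coloneqq\sum_{x,y}\nu(x,y),\qquad r(\nu)\coloneqq\max\Big\{\max_x\sum_y\nu(x,y),\ \max_y\sum_x\nu(x,y)\Big\}.
\]
Following \cite{J23}, we let $\EE_n(\alpha,M)$ be the set of probability measures $\nu$ that are supported on
\[
\big\{(x,y)\colon |x-a|\leq Mn^{1/2},\ |y-b|\leq Mn^{1/2},\ (0,x)\leftrightarrow(n,y)\big\}
\]
for some $a,b\in\Z^d$ with $|a-b|\leq\alpha n$. For such $\nu$ we put $W^\nu_{0,n}\coloneqq\sum_{x,y}\nu(x,y)W^{x,y}_{0,n}$.

\begin{theorem}\label{thm:local}
Let $d\geq3$ and $p>1+2/d$, and assume that $\sup_n\|W_n\|_p<\infty$. Set
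\begin{equation}\label{eq:gamma}
\gamma=\gamma(p)\coloneqq1-\frac{1+2/d}{p\wedge2}\in(0,1).
\end{equation}
Then there is $\alpha>0$ with the following properties.
\begin{enumerate}
\item[(i)] The pinned partition functions satisfy
\begin{equation}\label{eq:moment}
\sup_{n\in\N}\ \sup_{|x-y|\leq\alpha n,\ (0,x)\leftrightarrow(n,y)}\E\big[(W^{x,y}_{0,n})^p\big]<\infty.
\end{equation}
\item[(ii)] For each $M>0$ there is $C_M<\infty$ such that, for all $n\in\N$ and $\nu\in\EE_n(\alpha,M)$,
\begin{equation}\label{eq:conc}
\big\|W^\nu_{0,n}-1\big\|_p\leq C_M\,r(\nu)^\gamma.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Strategy of the proof of Theorem~\ref{thm:local}}\label{sec:strat}

We prove the two parts together. Roughly speaking, let $A_n$ be the best $L^p$-bound in part (i) for polymers of length at most $n$. A martingale expansion shows that part (ii) holds with a constant that is \emph{linear} in $A_n$ (Lemma~\ref{lem:core}). This step does not use weak disorder.

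\smallskip Conversely, condition a pinned partition function on the first and the last $T$ layers of the environment. What remains is an average as in part (ii), whose largest atom has $L^p$-norm of order $\eps_T$ for some sequence $\eps_T\to0$. This leads to
\[
A_n\leq\max\big\{A_{4T},\,C+C\eps_T^\gamma A_n\big\},
\]
and one large value of $T$ bounds $A_n$ for all $n$ (Lemma~\ref{lem:close}). A drift of size $1/T$ changes the weight of $T$ steps by a bounded factor, so the same inequality covers endpoints at linear distance.

\smallskip Several ingredients are due to others. From \cite{J23} we take the exponential tilting, the elementary estimate \eqref{eq:sum} (Lemma~2.1 there), and the use of a long initial block to produce a small parameter (Lemma~2.2 there). Conditioning on both ends is how \cite[Corollary~1.6]{J23} is deduced from part (ii), after that part has been proved. A recursion for the largest point-to-point moment is the main new idea of \cite{JL26}. There, the small factor comes from the meetings of replicas in a macroscopic slice, which are controlled by the invariance principle. Finally, combining Duhamel's formula with the inequalities of Burkholder and Minkowski is standard for stochastic heat equations, see for example \cite{FK09}.

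\smallskip What we add is Lemma~\ref{lem:core} and the observation that it closes the recursion by itself. It replaces the replica estimates in both papers, and it makes a separate proof of part (ii) unnecessary. Like \cite{J23}, and unlike \cite{JL26}, we do not treat the critical case $\p=1+2/d$.

\subsection{Discussion of the exponent}\label{sec:exp}

In \cite[Theorem~1.1]{J23} it is assumed that $1+2/d<p<\p\wedge2$. The conclusions are \eqref{eq:moment}, and \eqref{eq:conc} with $\gamma$ replaced by $\xi-\eps$ for every $\eps\in(0,\xi)$, where
\begin{equation}\label{eq:xi}
\xi=\xi(\p,p)=\min\Big\{\frac{\p-1}{\p+1},\frac{\p-p}{\p}\Big\}\Big(1-\frac{1+2/d}{\p}\Big).
\end{equation}
The derivation of \eqref{eq:xi} applies \cite[Lemma~3.2]{J23} with exponents close to $\p$, although that lemma is restricted to exponents below $2$. Thus $\p$ should be read as $\p\wedge2$ in \eqref{eq:xi}. The next two statements settle both readings.

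\begin{corollary}\label{cor:xi}
Let $d\geq3$ and $1+2/d<p<\p\wedge2$. There is $\alpha>0$ such that \eqref{eq:moment} holds and \eqref{eq:conc} holds with $\xi(\p\wedge2,p)$ in place of $\gamma$. The same is true with $\xi(\p,p)$ in place of $\gamma$ whenever $\xi(\p,p)\leq\frac12-\frac1d$.
\end{corollary}

\begin{proof}
If $\p\leq2$, then $\xi(\p,p)\leq\gamma(\p)/3$, so there is $p'\in(p,\p)$ with $\gamma(p')\geq\xi(\p,p)$. If $\p>2$, we take $p'=2$, for which $\gamma(p')=\frac12-\frac1d\geq\xi(2,p)$. In both cases we apply Theorem~\ref{thm:local} with $p'$, and use $\|\cdot\|_p\leq\|\cdot\|_{p'}$ and $r(\nu)\leq1$.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $d\geq3$, $p\in(1,2]$, $\alpha>0$ and $M=1$. Then \eqref{eq:conc} fails for every exponent larger than $\frac12-\frac1d$.
\end{proposition}

Since \eqref{eq:xi} tends to $1$ as $\p\to\infty$, the literal statement is false for large $\p$. It is false exactly in the cases that Corollary~\ref{cor:xi} leaves out. We also note that for $r(\nu)\asymp n^{-d/2}$ and $p\uparrow\p<2$, the rate in \eqref{eq:conc} approaches $n^{-\frac d2+\frac{d+2}{2\p}}$. This is the order of fluctuations found in \cite{J22} for averages of free partition functions.

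\subsection{A consequence of the moment bound}\label{sec:appl}

The inequality that closes the recursion also gives the local limit theorem.

\begin{corollary}\label{cor:llt}
Under the assumptions of Theorem~\ref{thm:local}, let $(0,0)\leftrightarrow(n,y_n)$ with $|y_n|=o(n)$, and let $k_n,\ell_n\to\infty$ with $k_n+\ell_n<n$. Then
\[
\lim_{n\to\infty}\big\|W^{0,y_n}_{0,n}-W_{k_n}W^{\star,y_n}_{n-\ell_n,n}\big\|_p=0.
\]
\end{corollary}

This factorization is proved for $p<2$ and $|y_n|\leq n^{3/4-\eps}$ in \cite[Corollary~1.6]{J23}, and for $|y_n|=O(n^{1/2})$ in \cite{JL26}. The range $o(n)$ is conjectured in \cite[Section~1.3]{JL26} for all $\beta$ below the critical point and all $p<\p$. Corollary~\ref{cor:llt} confirms the conjecture whenever $\p>1+2/d$.

\section{Auxiliary results}\label{sec:aux}

From now on, $c$ and $C$ are positive constants that may change from line to line. They depend only on $d$, $p$ and the law of $\zeta$. We start with two classical facts.

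\begin{thmx}\label{thmx:mart}
Let $p\in(1,\infty)$ and $q=p\wedge2$. There is $C_p<\infty$ such that all martingale differences $D_1,\dots,D_k$ in $L^p$ satisfy
\[
\Big\|\sum_iD_i\Big\|_p\leq C_p\Big(\sum_i\|D_i\|_p^q\Big)^{1/q}.
\]
\end{thmx}

\begin{proof}
Burkholder's inequality \cite{B66} bounds the left-hand side by $C_p\|(\sum_iD_i^2)^{1/2}\|_p$. Now use $(\sum_iD_i^2)^{1/2}\leq(\sum_i|D_i|^q)^{1/q}$ and the triangle inequality in $L^{p/q}$. For $p\leq2$ the result is due to von Bahr and Esseen \cite{BE65}.
\end{proof}

For $h\in\R^d$, let $P^h$ be the law of the walk that takes a nearest-neighbor step $z$ with probability $\frac1{2d}e^{h\cdot z-\varphi(h)}$, where $\varphi(h)\coloneqq\log(\frac1d\sum_j\cosh h_j)\geq0$. We write $P^h_n(x)\coloneqq P^h(X_n=x)$ and $m(h)\coloneqq E^h[X_1]$. Since $m(0)=0$ and the Jacobian of $m$ at $0$ is $\frac1dI$, the map $m$ has a continuous inverse near the origin.

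\begin{thmx}\label{thmx:local}
\begin{enumerate}
\item[(i)] For all $|h|\leq1$, $n\in\N$ and $x\in\Z^d$, we have $P^h_n(x)\leq Cn^{-d/2}$.
\item[(ii)] For each $M>0$ there is $c_M>0$ such that $P^h_n(x)\geq c_Mn^{-d/2}$ whenever $|h|\leq1$, $(0,0)\leftrightarrow(n,x)$ and $|x-nm(h)|\leq2Mn^{1/2}$.
\end{enumerate}
\end{thmx}

The usual Fourier proof is uniform in $h$, and we recall it in the appendix.

\smallskip The next lemma provides the small parameter. It is a form of the delocalization of the endpoint in weak disorder \cite{CH02,CSY03}, for which we give a direct proof. Let
\[
\widehat W_T(x)\coloneqq E\Big[\prod_{t=1}^T\zeta_{t,X_t}\1_{X_T=x}\Big],\qquad\eps_T\coloneqq\big\|\max_x\widehat W_T(x)\big\|_p.
\]

\begin{lemma}\label{lem:small}
If $p>1$ and $\sup_n\|W_n\|_p<\infty$, then $\lim_{T\to\infty}\eps_T=0$.
\end{lemma}

\begin{proof}
We have $W_{T+1}-W_T=\sum_zb_z\eta_{T+1,z}$, where $b_z$ is the average of $\widehat W_T$ over the $2d$ neighbors of $z$. Condition on the environment up to time $T$, and integrate out all $\eta_{T+1,z}$ except one for which $b_z$ is maximal. Jensen's inequality gives
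\[
\|W_{T+1}-W_T\|_p\geq\|\eta\|_p\big\|\max_zb_z\big\|_p\geq\frac{\|\eta\|_p}{2d}\,\eps_T.
\]
The left-hand side tends to zero, because an $L^p$-bounded martingale converges in $L^p$.
\end{proof}

\section{The decomposition of pinned partition functions}\label{sec:dec}

Fix $d\geq 3$, $p>1+2/d$ and $|h|\leq1$. For $s<t$, define
\[
Z_{s,t}(x,y)\coloneqq\sum_{\pi}\ \prod_{s<i\leq t}P^h_1(\pi_i-\pi_{i-1})\prod_{s<i<t}\zeta_{i,\pi_i},
\]
where the sum runs over nearest-neighbor paths with $\pi_s=x$ and $\pi_t=y$. The first product is the same for all these paths, so
\begin{equation}\label{eq:tilt}
Z_{s,t}(x,y)=P^h_{t-s}(y-x)\,W^{x,y}_{s,t}\qquad\text{if }(s,x)\leftrightarrow(t,y).
\end{equation}
We set $Z_{s,t}(\nu)\coloneqq\sum_{x,y}\nu(x,y)Z_{s,t}(x,y)$ and
\[
A_n=A_n(h)\coloneqq\max_{1\leq k\leq n}\ \max_y\ k^{d/2}\|Z_{0,k}(0,y)\|_p.
\]
The triangle inequality gives the crude bound
\begin{equation}\label{eq:crude}
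A_n(h)\leq n^{d/2}\|\zeta\|_p^n<\infty.
\end{equation}
We will use \emph{reflection symmetry}: for any $w\in\Z^d$, the map $(t,z)\mapsto(n-t,w-z)$ preserves the law of the environment in the time interval $(0,n)$. It sends each path to a path with the same steps in reverse order, so it also preserves $P^h$-probabilities.

\begin{lemma}\label{lem:core}
For all $|h|\leq1$, $n\in\N$ and finitely supported $\nu\geq0$,
\[
\big\|Z_{0,n}(\nu)-\E[Z_{0,n}(\nu)]\big\|_p\leq CA_n\,n^{-d/2}\,|\nu|^{1-\gamma}r(\nu)^\gamma.
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $|\nu|=1$. Write $F=Z_{0,n}(\nu)$, $r=r(\nu)$ and $q=p\wedge2$. Let $\E_-$ integrate out the environment at times $t\leq n/2$, and $\E_+$ the environment at times $t\geq n/2$. Since $F-\E F=(F-\E_-F)+\E_-(F-\E_+F)$ and $\E_-$ is a contraction of $L^p$,
\[
\|F-\E F\|_p\leq\|F-\E_-F\|_p+\|F-\E_+F\|_p.
\]
Reflection exchanges $\E_-$ and $\E_+$ and does not change $r$, so it suffices to bound the first term.

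\smallskip Along each path $\pi$ we use the telescoping identity
\[
\prod_{0<i<n}\zeta_{i,\pi_i}-\prod_{n/2<i<n}\zeta_{i,\pi_i}=\sum_{1\leq t\leq n/2}\eta_{t,\pi_t}\prod_{t<i<n}\zeta_{i,\pi_i}.
\]
Summing over the paths, we get the finite sum
\[
F-\E_-F=\sum_{1\leq t\leq n/2}\sum_z\eta_{t,z}Y_{t,z},\qquad\text{where }Y_{t,z}\coloneqq\sum_{x,y}\nu(x,y)P^h_t(z-x)Z_{t,n}(z,y).
\]
The variable $Y_{t,z}$ depends only on the environment strictly after time $t$. Hence the summands are martingale differences when listed by decreasing $t$, with ties broken arbitrarily, and $\|\eta_{t,z}Y_{t,z}\|_p=\|\eta\|_p\|Y_{t,z}\|_p$. Since $n-t\geq n/2$, the triangle inequality and translation invariance give
\[
\|Y_{t,z}\|_p\leq A_n(n/2)^{-d/2}f_t(z),\qquad\text{where }f_t(z)\coloneqq\sum_{x,y}\nu(x,y)P^h_t(z-x).
\]
Thus, by Theorem~\ref{thmx:mart},
\[
\|F-\E_-F\|_p\leq CA_nn^{-d/2}\Big(\sum_{t\geq1}\sum_zf_t(z)^q\Big)^{1/q}.
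\]
Each $f_t$ is a probability measure. Its atoms are at most $r$, and at most $Ct^{-d/2}$ by Theorem~\ref{thmx:local}(i). Since $\frac d2(q-1)>1$, the substitution $t=r^{-2/d}s$ shows that
\begin{equation}\label{eq:sum}
\sum_{t\geq1}\sum_zf_t(z)^q\leq\int_0^\infty\min\{r,Ct^{-d/2}\}^{q-1}\dd t\leq Cr^{q-1-2/d}=Cr^{q\gamma}.
\end{equation}
This proves the lemma.
\end{proof}

We now apply Lemma~\ref{lem:core} to a measure $\nu$ generated by the polymer itself.

\begin{lemma}\label{lem:close}
If $\sup_n\|W_n\|_p<\infty$, then there is $\delta\in(0,1]$ such that $\sup_{n\in\N}\sup_{|h|\leq\delta}A_n(h)<\infty$.
\end{lemma}

\begin{proof}
Let $T\in\N$, $|h|\leq1/T$, $n\geq4T$ and $y\in\Z^d$. Splitting the paths at times $T$ and $n-T$ gives $Z_{0,n}(0,y)=Z_{T,n-T}(\nu)$, where
\[
\nu(x,z)\coloneqq u(x)v(z),\qquad u(x)\coloneqq Z_{0,T}(0,x)\zeta_{T,x},\qquad v(z)\coloneqq\zeta_{n-T,z}Z_{n-T,n}(z,y).
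\]
The random functions $u$, $v$ and $Z_{T,n-T}(\cdot,\cdot)$ are independent, and $v(y-\cdot)$ has the same law as $u$ by reflection. Moreover, $|h|\leq1/T$ and $\varphi\geq0$ imply
\begin{equation}\label{eq:u}
u(x)=e^{h\cdot x-T\varphi(h)}\widehat W_T(x)\leq3\widehat W_T(x).
\end{equation}
With $U\coloneqq\sum_xu(x)$ and $V\coloneqq\sum_zv(z)$, we have $|\nu|=UV$ and $r(\nu)\leq V\max u+U\max v$. Therefore
\[
\|UV\|_p\leq9\|W_T\|_p^2\leq C,\qquad\|r(\nu)\|_p\leq18\|W_T\|_p\,\eps_T\leq C\eps_T.
\]
We apply Lemma~\ref{lem:core} to $Z_{T,n-T}(\nu)$, conditionally on $u$ and $v$. Using $n/2\leq n-2T\leq n$ and then H\"older's inequality, we obtain
\begin{equation}\label{eq:key}
\begin{split}
n^{d/2}\Big\|Z_{0,n}(0,y)-\sum_{x,z}u(x)P^h_{n-2T}(z-x)v(z)\Big\|_p&\leq CA_n\big\|(UV)^{1-\gamma}r(\nu)^\gamma\big\|_p\\
&\leq CA_n\eps_T^\gamma.
\end{split}
\end{equation}
By Theorem~\ref{thmx:local}(i), the sum on the left is at most $Cn^{-d/2}UV$. Hence
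\[
n^{d/2}\|Z_{0,n}(0,y)\|_p\leq C_0+C_0\eps_T^\gamma A_n,
\]
where $C_0$ does not depend on $T$, $h$, $n$ or $y$. By Lemma~\ref{lem:small}, we can fix $T$ with $C_0\eps_T^\gamma\leq\frac12$. Taking the maximum over $y$ and $n\leq N$ then yields, for every $N\in\N$,
\[
A_N\leq\max\big\{A_{4T},\,C_0+\tfrac12A_N\big\}.
\]
As $A_N$ is finite, it follows that $A_N\leq\max\{A_{4T},2C_0\}$. By \eqref{eq:crude}, this bound is uniform in $|h|\leq\delta\coloneqq1/T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $\delta$ from Lemma~\ref{lem:close} and choose $\alpha>0$ such that $[-\alpha,\alpha]^d\subseteq m([-\delta,\delta]^d)$.

\smallskip We begin with \textbf{part (ii)}. Let $\nu\in\EE_n(\alpha,M)$, with $a$ and $b$ as in the definition of this set, and pick $|h|\leq\delta$ with $nm(h)=b-a$. On the support of $\nu$ we have $|y-x-nm(h)|\leq2Mn^{1/2}$, so Theorem~\ref{thmx:local}(ii) gives
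\[
\widetilde\nu(x,y)\coloneqq\frac{\nu(x,y)}{P^h_n(y-x)}\leq c_M^{-1}n^{d/2}\nu(x,y).
\]
We set $\widetilde\nu=0$ elsewhere. By \eqref{eq:tilt}, $W^\nu_{0,n}=Z_{0,n}(\widetilde\nu)$, and this variable has mean one. Lemmas~\ref{lem:core} and~\ref{lem:close} now show that
\[
\|W^\nu_{0,n}-1\|_p\leq Cn^{-d/2}|\widetilde\nu|^{1-\gamma}r(\widetilde\nu)^\gamma\leq Cc_M^{-1}r(\nu)^\gamma.
\]
For \textbf{part (i)}, take $M=1$ and let $\nu$ be the point mass at $(x,y)$.
\end{proof}

\section{Proofs for the complementary results}\label{sec:coro}

We first show that the rate of concentration cannot exceed $\frac12-\frac1d$.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $n$ be even and let $\nu$ be uniform on $\{(x,x)\colon x\in\Z^d,|x|\leq n^{1/2}\}$. Then $\nu\in\EE_n(\alpha,1)$ and $r(\nu)\leq n^{-d/2}$. With sums over $0<t<n$ and $z\in\Z^d$, define
\[
g_t(z)\coloneqq\sum_x\nu(x,x)P^{x,x}_{0,n}(X_t=z),\qquad G\coloneqq\sum_{t,z}g_t(z)\eta_{t,z},\qquad Q\coloneqq\sum_{t,z}g_t(z)^2.
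\]
Computing path by path, we find $\E[(W^\nu_{0,n}-1)\eta_{t,z}]=\E[\eta^2]g_t(z)$. H\"older's inequality and Theorem~\ref{thmx:mart}, applied with the exponent $p/(p-1)\geq2$, thus give
\[
\E[\eta^2]\,Q=\E[(W^\nu_{0,n}-1)G]\leq\|W^\nu_{0,n}-1\|_p\|G\|_{p/(p-1)}\leq C\|W^\nu_{0,n}-1\|_p\,Q^{1/2}.
\]
Under $P^{x,x}_{0,n}$, the steps are exchangeable unit vectors with sum zero, so the inner product of two distinct steps has mean $-1/(n-1)$. Hence $E^{x,x}_{0,n}[|X_t-x|^2]\leq t$, and $g_t$ gives mass at least $3/4$ to $\{|z|\leq3n^{1/2}\}$. By the Cauchy--Schwarz inequality, $Q\geq cn^{1-d/2}$. We conclude that
\[
\|W^\nu_{0,n}-1\|_p\geq cn^{\frac12-\frac d4}\geq c\,r(\nu)^{\frac12-\frac1d}.
\]
Since $r(\nu)\to0$ as $n\to\infty$, no larger exponent is possible.
\end{proof}

Next, we derive the local limit theorem from \eqref{eq:key}.

\begin{proof}[Proof of Corollary~\ref{cor:llt}]
For large $n$, choose $h_n\to0$ with $nm(h_n)=y_n$. Fix $T\in\N$. Eventually $|h_n|\leq\delta\wedge\frac1T$, so \eqref{eq:key} applies with $h=h_n$ and $y=y_n$. By \eqref{eq:tilt}, Lemma~\ref{lem:close} and Theorem~\ref{thmx:local}(ii),
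\[
\Big\|W^{0,y_n}_{0,n}-\sum_{x,z}u(x)v(z)\frac{P^{h_n}_{n-2T}(z-x)}{P^{h_n}_n(y_n)}\Big\|_p\leq C\eps_T^\gamma.
\]
If $u(x)v(z)>0$, then $x$ and $y_n-z$ can be reached in $T$ steps. Thus $z-x$ has the parity of $n-2T$ and lies within distance $4T$ of $(n-2T)m(h_n)$. By \eqref{eq:limit} below, the quotient tends to one uniformly over these pairs. The factor $e^{h_n\cdot x-T\varphi(h_n)}$ in \eqref{eq:u} and its analogue for $v$ also tend to one uniformly. Therefore
\[
\limsup_{n\to\infty}\big\|W^{0,y_n}_{0,n}-W_TW^{\star,y_n}_{n-T,n}\big\|_p\leq C\eps_T^\gamma.
\]
Since $k_n<n-\ell_n$, the forward and backward factors use disjoint parts of the environment. As soon as $k_n,\ell_n\geq T$, we thus have
\[
\big\|W_{k_n}W^{\star,y_n}_{n-\ell_n,n}-W_TW^{\star,y_n}_{n-T,n}\big\|_p\leq C\sup_{k\geq T}\|W_k-W_T\|_p.
\]
Both right-hand sides vanish as $T\to\infty$.
\end{proof}

\section*{Appendix: Local limit theorem for the tilted walk}

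We follow the standard Fourier argument, see for example \cite[Chapter~2]{LL10}. The parity of $x\in\Z^d$ means the parity of $x_1+\dots+x_d$.

\begin{proof}[Proof of Theorem~\ref{thmx:local}]
Let $\psi_h(\theta)\coloneqq E^h[e^{i\theta\cdot X_1}]$. We may assume that $x$ and $n$ have the same parity. Then $\psi_h(\theta)^ne^{-i\theta\cdot x}$ is invariant under the shift of $\theta$ by $(\pi,\dots,\pi)$, and Fourier inversion gives
\begin{equation}\label{eq:fourier}
P^h_n(x)=\frac2{(2\pi)^d}\int_D\psi_h(\theta)^ne^{-i\theta\cdot x}\dd\theta,\qquad D\coloneqq[-\tfrac\pi2,\tfrac\pi2]\times[-\pi,\pi]^{d-1}.
\end{equation}
For $|h|\leq1$ every step has probability at least $c$, and on $D$ we have $|\theta_1+\theta_j|\leq3\pi/2$. Hence
\[
1-|\psi_h(\theta)|^2=\sum_{z,z'}P^h_1(z)P^h_1(z')\big(1-\cos(\theta\cdot(z-z'))\big)\geq c\sum_{j=1}^d\big(1-\cos(\theta_1+\theta_j)\big)\geq c|\theta|^2.
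\]
It follows that $|\psi_h(\theta)|^n\leq e^{-cn|\theta|^2}$ on $D$, which proves \textbf{part (i)}.

\smallskip Next, take a sequence of triples $(n,h,x)$, with $|h|\leq 1$ and with $x$ of the parity of $n$, along which $n\to\infty$, $h\to\bar h$ and $(x-nm(h))/\sqrt n\to w$. Substitute $\theta/\sqrt n$ for $\theta$ in \eqref{eq:fourier}. The new integrand is dominated by $e^{-c|\theta|^2}$. Since the steps are bounded, Taylor's formula shows that it converges pointwise to $e^{-\frac12\theta\cdot\Sigma\theta-i\theta\cdot w}$, where $\Sigma$ is the positive definite covariance matrix of $X_1$ under $P^{\bar h}$. Therefore
\begin{equation}\label{eq:limit}
n^{d/2}P^h_n(x)\longrightarrow\frac{2}{\sqrt{(2\pi)^d\det\Sigma}}\,e^{-\frac12w\cdot\Sigma^{-1}w}>0.
\end{equation}
If \textbf{part (ii)} were false, then $n^{d/2}P^h_n(x)\to0$ along a sequence of triples satisfying its assumptions. Reachable points have probability at least $c^n$, so $n\to\infty$ along this sequence. By compactness, \eqref{eq:limit} applies to a subsequence, which is a contradiction.
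\end{proof}

\end{document}
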